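# Exact Temporal Contrastive Learning through a logarithmic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contrastive learning trains a physical network by comparing its free and clamped states. Temporal Contrastive Learning (TCL) makes this comparison with synapses that have no explicit memory and receive no phase signal. However, TCL is approximate, and its training cycle grows in proportion to the range of error signals that it must resolve. Here we remove this cost without changing the TCL architecture. Replacing the synaptic threshold by the function $u\log|u|$ makes the update exactly proportional to the contrastive signal, at every amplitude and at a fixed cycle time. Essentially no other function does so. With a three-step staircase protocol, the update also becomes independent of how the network and the memory relax, up to an error exponentially small in the cycle time. We prove that a truncated form of the rule follows the loss gradient in nonlinear networks, with plasticity always on and examples changed abruptly. It reaches accuracy $\delta$ in a cycle of length $O(\log(1/\delta))$. Finally, we derive a sharp speed-accuracy tradeoff for general nonlinearities, which contains the known tradeoff as a special case.

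---

Contrastive rules let a physical network learn without backpropagation [1,2]. Each synapse changes according to the difference between its own activity in two states, one free and one pushed toward a target. The two states occur at different times. Implementations therefore usually store one of them, duplicate the network, or tell every synapse which phase is under way.

Falk, Strupp, Scellier and Murugan found a way to avoid all three [3]. In their Temporal Contrastive Learning, a synapse filters its activity to obtain an approximate time derivative and passes the result through a threshold. The teacher clamps quickly and releases slowly, so that only the clamping is recorded. The synapse obeys one fixed law at all times.

The price is time. The network must follow the teacher quasi-statically, the memory must be much faster than the clamping, and the release must be slower than the clamping by the full dynamic range of the signal. Ref. [3] estimates that a range of $100$ takes about $10^3$ memory times per cycle. It identifies this time cost as an inherent disadvantage relative to methods with explicit memory.

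Here we show that the cost comes from the threshold, and that synapses without a phase signal need not pay it. We first give a nonlinearity for which TCL is exact at all amplitudes. We then give a protocol for which the network need not be quasi-static, and whose error decays at the same exponential rate as that of explicit-memory methods. Next we treat the full coupled dynamics of a nonlinear network, including changes of training example. Finally, we bound what any nonlinearity can achieve and discuss dissipation, noise and physical realizations. All results are analytical.

## Background: Contrastive Learning

Consider a network with state $x$, energy $E(x,w)$ and cost $\ell(x)$. A teacher applies a nudge of strength $\beta$, and the network relaxes to a minimum of $E+\beta\ell$. A synapse of weight $w$ carries the current $s=-\partial E/\partial w$, which in a Hopfield network is the product of two firing rates. We omit synapse indices throughout.

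The contrastive signal is $A=s^{\rm clamped}-s^{\rm free}$. Let $L(w)$ be the cost at the free state. Equilibrium Propagation (EP) [2] rests on the relation

$$
A=\beta\chi+O(\beta^2),\qquad \chi=\frac{ds}{d\beta}\Big|_{\beta=0}=-\frac{\partial L}{\partial w}. \tag{1}
$$

A TCL synapse [3] obeys

$$
u(t)=\int_{-\infty}^t K(t-t')\,s(t')\,dt',\qquad \frac{dw}{dt}=\epsilon\, g(u), \tag{2}
$$

where $\epsilon$ is a learning rate and the kernel $K$ has zero area. We normalize $K$ so that $u\approx\dot s$ for slow signals. The simplest example uses one internal variable $m$:

$$
\tau\dot m=s-m,\qquad u=\dot m. \tag{3}
$$

Ref. [3] takes $g(u)=u$ for $|u|\ge\theta$ and $g(u)=0$ otherwise. Its sawtooth protocol rises in a time $\tau_f$ and falls in a time $\tau_s$. The update approximates $\epsilon A$ for $A_{\min}<|A|<A_{\max}$ provided the kernel time is much shorter than $\tau_f$ and

$$
\tau_s/\tau_f>R\equiv A_{\max}/A_{\min}. \tag{4}
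$$

Following Ref. [3], we first compute the update $\Delta w=\epsilon\oint g(u)\,dt$ over one period $T$ of the periodic response, with the weights held fixed. Result 3 removes this simplification.

## Temporal Contrastive Learning using a logarithmic nonlinearity

We keep Eq. (2) and choose

$$
g(u)=u\log|u|,\qquad g(0)=0. \tag{5}
$$

A zero-area kernel gives $\oint u\,dt=0$, so adding a linear term to $g$ leaves $\Delta w$ unchanged. In particular, the unit of $u$ inside the logarithm is irrelevant. The useful property of Eq. (5) is

$$
g(ab)=a\,g(b)+b\,g(a). \tag{6}
$$

### Exactness at every amplitude

Suppose that $s(t)=s^{\rm free}+A\,b(t)$ for a periodic waveform $b$. Then $u=Av$, where $v=K*b$. If $v$ is bounded, Eq. (6) gives

$$
\Delta w=\epsilon A\oint g(v)\,dt+\epsilon\, g(A)\oint v\,dt .
$$

The last integral vanishes, which proves the first part of the following result. The other parts are derived in Appendix A.

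**Result 1.** *For every zero-area kernel, every such waveform and every real $A$,*

$$
\Delta w=\epsilon\,\kappa\,A,\qquad \kappa=\oint v\log|v|\,dt. \tag{7}
$$

*(a) Let the synapse obey Eq. (3), and let the current alternate between $s^{\rm clamped}$ for a time $t_c$ and $s^{\rm free}$ for a time $t_0>t_c$. Then $\kappa>0$ for every $\tau$.*

*(b) Let $u=\dot s$, let the nudge be a sawtooth, and let $s$ be any continuously differentiable function of the nudge. Then $\Delta w=\epsilon A\log(\tau_s/\tau_f)$.*

*(c) Conversely, let $u=\dot s$ and let $g$ be continuous. If every sawtooth current with $\tau_s>\tau_f$ gives an update proportional to $A$, then $g(u)=c\,u\log|u|+c'u$ for constants $c,c'$.*

Equation (7) contains no small parameter, and its dynamic range is infinite. Case (a) describes any network, however nonlinear, that follows an on-off teacher instantaneously. It is exact for any clamping strength and any memory time. Case (b) shows that the original sawtooth becomes exact even when $\tau_s/\tau_f=2$.

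### A staircase protocol for networks that lag

Real networks lag behind the teacher, and the lag differs from synapse to synapse. The waveform $b$ then varies across the network, and so does $\kappa$. A different protocol removes this dependence.

Let $h(t)$ be the linear response of $u$ to a unit step in the nudge. It combines the relaxation of the network with that of the memory, and $\int_0^\infty h\,dt=\chi$. Suppose the teacher makes well-separated steps of heights $\beta b_j$, with $\sum_j b_j=0$. By Eq. (6),

$$
\sum_j g\big(\beta b_j h(t)\big)=\beta h(t)\sum_j b_j\log|b_j|. \tag{8}
$$

The right side is linear in $h$. Its integral depends on $\chi$ alone, whatever the shape of the transient.

The simplest choice is one step up and two half steps down:

$$
\beta(t)=\beta,\ \ \beta/2,\ \ 0,\qquad\text{each held for a time } D. \tag{9}
$$

Here $(b_0,b_1,b_2)=(1,-\tfrac12,-\tfrac12)$, $T=3D$, and the sum in Eq. (8) equals $\log2$. Two separated steps cannot work for any $g$, because $g(\beta h)+g(-\beta h)$ is even in $h$. Appendix B bounds the effect of overlapping transients.

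**Result 2.** *Suppose that $|h(t)|\le B\lambda e^{-\lambda t}$ and $\lambda D\ge3$. In linear response, the staircase (9) gives*

$$
\left|\frac{\Delta w}{\epsilon\log 2}-\beta\chi\right|\le 5\,\beta B\,(\lambda D+3)\,e^{-\lambda D}. \tag{10}
$$

The response may oscillate, change sign or contain many timescales. Different synapses may have different kernels. All of them learn with the same gain, $\log 2$.

The relative error is at most $5(B/|\chi|)(\lambda D+3)e^{-\lambda D}$, regardless of amplitude. For a fast network and Eq. (3), we have $B=|\chi|$ and $\lambda=1/\tau$. A cycle of $27\tau$ then guarantees an error below $1\%$, and a cycle of $57\tau$ guarantees an error below $10^{-6}$.

For comparison, a method that stores $s$ after waiting a time $D$ makes an error of order $e^{-\lambda D}$, where $\lambda$ is the network's relaxation rate. With a memory that is faster than the network, the staircase has the same exponent. It uses three waiting periods instead of two.

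## Related Work Summary

The closest work is Ref. [3], from which we take the architecture of Eq. (2) and the idea of encoding the phases in an asymmetric protocol. Its sawtooth scheme has since been applied to cytoskeletal networks [4].

Other schemes give the synapse more information. Twin networks supply both states at once [5]. Continual EP integrates $\dot s$ during the nudged phase only [6]. The two-state synapse of Liu and Grollier does this with a volatile variable like $m$ in Eq. (3), and it uses a global consolidation gate [7]. Always-on learning still selects a Hebbian or anti-Hebbian term according to the phase [8]. Oscillatory methods extract the response to a periodic nudge, whose sign is defined relative to the phase of the drive [9–12]. Three nudge levels have been used before to reduce the bias of EP, by subtracting stored states [13]. Learning outside the quasi-static limit has been studied with rules that compare free and clamped states directly [14]. Our synapse uses no copy, gate or phase reference.

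Equation (6) is the classical identity behind the additivity of entropy [15]. Rectifying an asymmetric zero-mean drive is the principle of rocking ratchets [16]. To our knowledge, Eq. (6) has not previously been used to make a contrastive rule exact.

## Performance in nonlinear networks

Three effects remain in actual training. The network is nonlinear, the weights move during the cycle, and the examples change. The last effect is the most serious. A new input produces a transient of order one in $u$, while the learning signal is only of order $\beta$. A threshold synapse can ignore the change if it is made slowly enough, but this would forfeit the speed gained above.

Instead we truncate $g$ so that large transients cancel. Let $\zeta$ be a smooth even function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define

$$
\Phi(y)=(y\log|y|-y)\,\zeta(y),\qquad g_Y(u)=u\,\Phi'(u/Y). \tag{11}
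$$

For $|u|\le Y$, we have $g_Y(u)=u\log(|u|/Y)$, so the staircase works as before. For $|u|\ge 2Y$, $g_Y$ vanishes. A large transient must still cross the active window as it decays. Along an exponential decay, however, $g_Y(u)$ is a multiple of $d\Phi(u/Y)/dt$, and $\Phi$ vanishes at both ends of the window.

We now consider the full dynamics, with one $m$ and one $w$ for each synapse:

$$
\dot x=-\nabla_x\big(E+\beta(t)\ell\big),\qquad \tau\dot m=s-m,\qquad \dot w=\epsilon\, g_Y\!\Big(\frac{s-m}{\tau}\Big). \tag{12}
$$

A new example is presented abruptly at $t=0$. The nudge then takes the values $0,\beta,\beta/2,0$, each for a time $D$. We set

$$
D=2\tau\log(1/\beta),\qquad Y=c\beta,\qquad \mu=\beta^2\log(1/\beta).
$$

**Result 3.** *Let $E$ and $\ell$ be real-analytic, and fix a state $(x_0,m_0,w_0)$. Suppose that the unnudged flow at weights $w_0$ takes $x_0$ to a minimum $x_*$ whose Hessian eigenvalues exceed $\lambda>0$. For all but countably many $\tau>1/\lambda$, and every sufficiently large constant $c$, there is a $\gamma>0$ with the following property.*

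*As $\beta\to0$, for all $0<\epsilon\le\beta$, every solution of Eq. (12) that starts within $O(\mu)$ of $(x_0,m_0,w_0)$ satisfies, at every synapse,*

$$
w(4D)-w(0)=-\epsilon\beta\log2\,\left[\frac{\partial L}{\partial w}(w_0)+O(\beta^\gamma)\right]. \tag{13}
$$

*The solution ends within $O(\mu)$ of the free state $(x_*,s(x_*,w_0),w_0)$.*

The proof is in Appendix C. The final statement supplies the starting condition for the next example. One pass through a finite training set therefore performs a gradient step on the summed loss.

The gradient error is $\delta=O(\beta^\gamma)$, and each example takes a time $8\tau\log(1/\beta)$. Accuracy $\delta$ thus costs a time $O(\log(1/\delta))$ per example, including the change of input. No synapse is told when a phase or an example begins.

## Speed-accuracy tradeoff

We now identify the resource that replaces time. Call $g(u)/u$ the gain of the nonlinearity, and let $\Gamma$ be the length of an interval containing all its values. The threshold of Ref. [3] has $\Gamma=1$.

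**Result 4.** *Let $u=Av(t)$, where $v$ is bounded, has period $T$ and has zero mean. Set $M=\frac12\oint|v|\,dt$. Let $g$ be Borel measurable with $g(0)=0$. Suppose that $\Delta w/(\epsilon A)$ is within $\delta\kappa$ of a constant $\kappa>0$ whenever $A_{\min}\le|A|\le A_{\max}$. Then*

$$
(1-\delta)\,\kappa\log R\le\Gamma M\log\frac{e\,T\,\|v\|_\infty}{M}. \tag{14}
$$

*For a sawtooth current with $u=\dot s$, the right side can be replaced by $\Gamma\log(\tau_s/\tau_f)$. This bound is attained for every integer $\Gamma\geq1$.*

The proof is in Appendix D. Take $\kappa=M=1$, the normalization of Ref. [3]. Then

$$
T\ge\frac{R^{(1-\delta)/\Gamma}}{e\,\|v\|_\infty}. \tag{15}
$$

For a waveform with $0\le b\le1$, $\|v\|_\infty$ is at most $\frac12\int|K|$, which equals $1/\tau$ for Eq. (3).

For $\Gamma=1$ and $\delta=0$, the sawtooth bound is Eq. (4). Equation (15) shows that no other protocol with this normalization lets the threshold escape that scaling.

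At fixed protocol and fixed $\kappa$, Eq. (14) requires $\Gamma$ to grow at least as $\log R$. The gain of Eq. (5) varies by exactly $\log R$ when $u$ varies by a factor $R$. It therefore has the slowest possible order of growth.

## Energy dissipation cost of learning

Ref. [3] found that a ladder-shaped Markov model must dissipate increasingly large amounts of energy to bring its kernel area toward zero. Other designs are known to adapt at equilibrium [17,18]. Equation (3) is one of them. It describes a resistor in series with a capacitor, and its area vanishes because $u$ is the derivative of a state variable. Our results apply to this passive element without requiring $\tau$ to be short.

Let the capacitance be $C$, and let the voltage $s$ follow a staircase of amplitude $A$. With $q=e^{-D/\tau}$, the heat released per cycle is (Appendix E)

$$
Q=\frac34\,CA^2\,\frac{1-q^2}{1+q+q^2}\le\frac34\,CA^2. \tag{16}
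$$

The memory needs no standing power, and $Q$ vanishes as the error signal does.

Noise limits how small $Q$ can be. Although $g'$ diverges at zero, the resulting bias is controlled. If a symmetric noise $\xi$ is added to $u$, then for every $u$,

$$
\big|\langle g(u+\xi)\rangle-g(u)\big|\le\log(1+\sqrt2)\,\langle|\xi|\rangle. \tag{17}
$$

For Johnson noise at temperature $\Theta$, the bias of the mean update, relative to $\epsilon|A|\log2$, is therefore at most $(T/\tau)\sqrt{k_B\Theta/Q}$. This gives a sufficient heat budget for the memory element. It is not a lower bound, and it omits the cost of running the network and writing the weight.

## Realizing the logarithmic nonlinearity

Two familiar mechanisms approximate Eq. (5), with errors bounded in Appendix F.

**Activated transport.** Across a pair of antiparallel diodes, or in an Eyring dashpot, the force is proportional to $\operatorname{arsinh}(u/u_0)$, where $u$ is the flux. The dissipated power, taken with the sign of the flux, is then proportional to

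$$
g(u)=|u|\operatorname{arsinh}(u/u_0). \tag{18}
$$

This function is monotone and has no singularity. Its update differs from that of Eq. (5) by at most $\epsilon Tu_0/2$. A weight that is raised by forward dissipation and lowered by reverse dissipation would implement the rule.

**Arrays of rectifiers.** As in a successive-detection logarithmic amplifier, we can sum $N$ elements with geometrically spaced thresholds:

$$
g_N(u)=\operatorname{sgn}(u)\sum_{n=0}^{N-1}\big(|u|-2^n\theta\big)_+ . \tag{19}
$$

Under the hypotheses of Result 2, and for $\beta B\lambda\le2^N\theta$,

$$
\left|\Delta w/\epsilon-\beta\chi\right|\le\theta D+5N\beta B\,e^{-\lambda D}. \tag{20}
$$

To obtain an error at most $\delta\beta B$ while $\beta B$ varies over a range $R$, it suffices to take $N$ of order $\log(R/\delta)$ and $\lambda D$ of order $\log(N/\delta)$. Each added rectifier doubles the range. With a single threshold, doubling the range requires doubling the release time.

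## Discussion

A synapse with one filter and one static nonlinearity can perform exact contrastive learning. The linear growth of cycle time with dynamic range belongs to the threshold rule. With a logarithmic nonlinearity and a staircase, the cycle time is independent of the range and logarithmic in the accuracy. Removing the phase signal then costs only a constant factor in the time per gradient estimate.

Several limits remain. Infinite dynamic range is a noiseless statement. Gaussian noise makes the averaged $g$ smooth and odd, so the mean update becomes $O(A^3)$ far below the noise level. Exactness also requires a zero-area kernel, and a leak produces an offset, as it does in Ref. [3].

Result 3 is asymptotic in the nudge and the learning rate, and its constants depend on the network. It assumes analytic activations, such as $\tanh$, rather than clipped ones. It bounds the time per gradient estimate, not the total training time. We have not tested the rule in simulations or in hardware.

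## Appendix A: Exact contrastive updates

**Pulses.** Let $b=1$ during clamping and $b=0$ otherwise. The quantity $V=\tau v$ jumps by $\pm1$ at each switch and decays at rate $1/\tau$ in between. Let its values just after clamping and just after release be $v_1$ and $-v_2$. With $q_c=e^{-t_c/\tau}$ and $q_0=e^{-t_0/\tau}$, periodicity requires $v_1q_c=1-v_2$ and $v_2q_0=1-v_1$. Hence

$$
v_1=\frac{1-q_0}{1-q_cq_0},\qquad v_2=\frac{1-q_c}{1-q_cq_0}.
$$

Since $\oint V\,dt=0$, we have $\kappa=\tau^{-1}\oint g(V)\,dt$. Substituting $dt=-\tau\,dV/V$ in each phase gives

$$
\kappa=\int_{1-v_2}^{v_1}\log y\,dy-\int_{1-v_1}^{v_2}\log y\,dy=S(v_2)-S(v_1),
$$

where $S(p)=-p\log p-(1-p)\log(1-p)$. If $t_0>t_c$, then $v_1>v_2$. Also $v_1+v_2=1+v_1q_c>1$. Thus $v_1$ is farther from $1/2$ than $v_2$ is, and $\kappa>0$.

**Sawtooth.** Write $s=f(b)$, where $b\in[0,1]$ is the nudge as a fraction of its maximum. By Eq. (6), the rise contributes

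$$
\tau_f\int_0^1 g\big(f'(b)/\tau_f\big)\,db=\int_0^1 g(f')\,db-A\log\tau_f .
$$

The fall contributes $-\int_0^1g(f')\,db+A\log\tau_s$. The sum is $A\log(\tau_s/\tau_f)$.

**Uniqueness.** Let $\phi(u)=g(u)/u$ for $u\neq0$, and take $\tau_s=1$ and $\tau_f=1/r$. Proportionality means that

$$
\phi(rA)-\phi(-A)=\kappa(r)\qquad\text{for all } A\ne0,\ r>1.
$$

Letting $r\to1$ shows that $\phi(A)-\phi(-A)$ is constant. It is also odd, so it is zero. Therefore $\phi(rA)-\phi(A)=\kappa(r)$, which implies $\kappa(rr')=\kappa(r)+\kappa(r')$. Continuity gives $\kappa(r)=c\log r$, and so $\phi(u)=c\log|u|+c'$. ∎

## Appendix B: Error of the staircase protocol

Let $G(y)=y\log|y|-y$. On $[-1,1]$, the function $|G'(y)|=\log(1/|y|)$ is even and decreases with $|y|$. Its integral over an interval of length $d$ is largest when the interval is centered at zero. Hence, for $y,y'\in[-1,1]$,

$$
|G(y)-G(y')|\le\omega(|y-y'|),\qquad \omega(d)=d\log(2e/d). \tag{B1}
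$$

The function $\omega$ is increasing on $[0,2]$.

Extend $b_j$ periodically in $j$. For $0\le t<D$,

$$
u(jD+t)=\beta b_jh(t)+\beta\sum_{n\ge1}b_{j-n}\,h(t+nD). \tag{B2}
$$

Set $q=e^{-\lambda D}$ and $U=\beta B\lambda/(1-q)$. Then $|u|\le U$, and the last term of Eq. (B2) is at most $Uqe^{-\lambda t}$ in magnitude.

Because $\oint u\,dt=0$, we may write $\Delta w=\epsilon U\oint G(u/U)\,dt$. By Eq. (B1), dropping the last term of Eq. (B2) in all three intervals changes $\Delta w/\epsilon$ by at most

$$
3U\int_0^\infty\omega(qe^{-\lambda t})\,dt=\frac{3\beta Bq}{1-q}\,(\lambda D+2+\log2).
$$

By Eq. (8), what remains is $\beta\log2\int_0^Dh\,dt$. This differs from $\beta\chi\log2$ by at most $\beta Bq\log2$. For $q\le e^{-3}$, the total error divided by $\log 2$ is at most

$$
\beta Bq\,\big[4.56\,(\lambda D+2.70)+1\big]\le5\beta Bq\,(\lambda D+3).\qquad ∎
$$

## Appendix C: Training nonlinear networks

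Implied constants may depend on $E,\ell,\zeta,c,\tau$, the reference state and the constant in the initial condition. They do not depend on $\beta$ or $\epsilon$. Note that $e^{-D/\tau}=\beta^2$ and $\lambda>1/\tau$.

### 1. Weight motion and continuity of the rule

We have $g_Y(u)=YG_1(u/Y)$, where $G_1(y)=y\Phi'(y)$ is bounded and compactly supported. Therefore $|\dot w|=O(\epsilon\beta)$, and $w-w_0=O(\mu)$ throughout the cycle.

The function $G_1$ equals $y\log|y|$ on $[-1,1]$ and is smooth away from zero. By Eq. (B1), its modulus of continuity is $O(d\log(1/d))$ for small $d$. Changing $u$ by $O(\mu)$ thus changes $g_Y(u)$ by $O(\mu\log(1/\beta))$. It changes $\int g_Y(u)\,dt$ over the cycle by

$$
O\big(\beta^2\log^3(1/\beta)\big). \tag{C1}
$$

### 2. The first interval

Let $\tilde x,\tilde s,\tilde m,\tilde u$ denote the solution that starts from $(x_0,m_0)$ with no nudge and with the weights fixed at $w_0$.

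Choose a ball around $x_*$ in which the Hessian of $E(\cdot,w_0)$ is at least $\lambda$. In this ball the flow contracts distances at rate $\lambda$. An added force of size $p$ therefore displaces a trajectory by at most $p/\lambda$, beyond the decaying initial displacement. For small $p$, a trajectory starting in the inner half of the ball stays in the ball.

The trajectory $\tilde x$ reaches the inner half in a fixed time. Gronwall's inequality up to that time, and contraction afterward, give $x-\tilde x=O(\mu)$ on $[0,D]$. Since $m$ is a stable linear filter of $s$, we also have $m-\tilde m=O(\mu)$ and $u-\tilde u=O(\mu)$ there.

Contraction gives $\tilde x-x_*=O(e^{-\lambda t})$ and $d\tilde s/dt=O(e^{-\lambda t})$. Equation (3) implies

$$
\tau\frac{d\tilde u}{dt}+\tilde u=\frac{d\tilde s}{dt}. \tag{C2}
$$

Its solution satisfies

$$
\tilde u=a\,e^{-t/\tau}+O(e^{-\lambda t}),\qquad \tau a=\tilde s(0)-m_0+\int_0^\infty e^{t/\tau}\,\frac{d\tilde s}{dt}\,dt. \tag{C3}
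$$

In particular, at time $D$ the full system is within $O(\mu)$ of the free state.

For $t\geq D$, we have $|\tilde u|=O(e^{-t/\tau})$, which is smaller than $Y/e$ for small $\beta$. The function $y\log(Y/y)$ increases on $(0,Y/e)$, so $\int_D^\infty|g_Y(\tilde u)|\,dt=O(\mu)$. Up to an error of order (C1), the first interval therefore contributes

$$
J=\int_0^\infty g_Y(\tilde u)\,dt
$$

to $\Delta w/\epsilon$.

### 3. The change of example is ignored

The expression for $\tau a$ in Eq. (C3) is an analytic function of $p=1/\tau$ on $p<\lambda$.

Suppose it vanishes identically. Letting $p\to-\infty$ gives $\tilde s(0)=m_0$, and uniqueness of the Laplace transform gives $d\tilde s/dt=0$. Then $\tilde u\equiv0$ and $J=0$.

Otherwise its zeros are isolated. We exclude these countably many values of $\tau$ for each synapse, and so may assume $a\neq0$. Choose $t_1$ such that $|\tilde u|\ge\frac12|a|e^{-t/\tau}$ for all $t\ge t_1$.

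*Early times.* On $[0,t_1]$, the function $\tilde u$ is analytic and not identically zero. It has finitely many zeros, with orders bounded by some $n\ge1$. The set where $|\tilde u|\le2Y$ thus has length $O(Y^{1/n})$. Since $|g_Y|=O(Y)$, this interval contributes $O(Y^{1+1/n})$ to $J$.

*Late times.* For $t\ge t_1$, $\tilde u$ does not vanish, and Eq. (C2) gives

$$
g_Y(\tilde u)=\Phi'(\tilde u/Y)\,\frac{d\tilde s}{dt}-\tau Y\frac{d}{dt}\Phi(\tilde u/Y).
$$

The second term integrates to zero. Indeed, $|\tilde u(t_1)|>2Y$ for small $Y$, while $\tilde u\to0$ as $t\to\infty$ and $\Phi(0)=0$.

The first term vanishes for $t_1\le t<t_Y\equiv\tau\log(|a|/4Y)$. For $t\geq t_Y$, we have $|\tilde u|/Y\ge2e^{-(t-t_Y)/\tau}$, so $|\Phi'(\tilde u/Y)|=O(1+t-t_Y)$. The integral of the first term is then $O(e^{-\lambda t_Y})=O(Y^{\lambda\tau})$.

Combining the two ranges,

$$
J=O\big(\beta^{1+1/n}+\beta^{\lambda\tau}\big). \tag{C4}
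$$

### 4. The staircase computes the gradient

Let $\mathcal H$ be the Hessian at $x_*$, and evaluate all gradients there. On $[D,4D]$, contraction gives $x-x_*=O(\beta)$. Taylor expansion then yields

$$
\dot x=-\mathcal H(x-x_*)-\beta(t)\nabla\ell+O(\mu).
$$

The linearized system for $(x,m)$ is exponentially stable. Hence $x$, $m$ and $u$ agree with their linear responses to within $O(\mu)$, uniformly on this interval. The step response of $u$ is

$$
h(t)=-\frac1\tau\int_0^te^{-(t-t')/\tau}\,\nabla s\cdot e^{-\mathcal Ht'}\nabla\ell\;dt'=O(e^{-t/\tau}).
$$

Its integral is $\chi=-\nabla s\cdot\mathcal H^{-1}\nabla\ell$. Differentiating $\nabla_xE(x_*,w)=0$ gives $\partial x_*/\partial w=\mathcal H^{-1}\nabla s$. Thus $\chi=-\partial L/\partial w$, as in Eq. (1).

During each interval, the earlier steps contribute only $O(\beta e^{-D/\tau})=O(\beta^3)$. So for $j=0,1,2$ and $0\le t<D$,

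$$
u\big((j+1)D+t\big)=\beta b_jh(t)+O(\mu).
$$

Take $c\geq\sup|h|$ for all synapses. Then $|\beta b_jh|\le Y$, and Eq. (8) applies to $g_Y$. Up to an error of order (C1), the three intervals contribute

$$
\beta\log2\int_0^Dh\,dt=\beta\chi\log2+O(\beta^3).
$$

Adding Eq. (C4) proves Eq. (13) for any $\gamma<\min(1/n,\ \lambda\tau-1)$, where $n$ is now the maximum over synapses. At $t=4D$, the linear responses of $x$ and $m$ have decayed to $O(\beta^3)$. This proves the statement about the final state. ∎

## Appendix D: Tradeoff for general nonlinearities

Replacing $g$ by its odd part averages the values of $\Delta w/A$ at $\pm A$, and it keeps the gain in the same interval. We may therefore write $g(u)=u\,\phi(\log|u|)$, with $\phi$ confined to an interval of length $\Gamma$. Define

$$
P(z)=\int_{\log A_{\min}}^{\log A_{\max}}\phi(\alpha+z)\,d\alpha .
$$

The function $P$ is Lipschitz. Its derivative is almost everywhere a difference of two values of $\phi$, so $|P'|\le\Gamma$.

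For $A=e^\alpha$ in the stated range, the hypothesis gives $\oint v\,\phi(\alpha+\log|v|)\,dt\ge(1-\delta)\kappa$. Integrating over $\alpha$,

$$
(1-\delta)\kappa\log R\le\oint v\,P(\log|v|)\,dt .
$$

Let $z_0=\log\|v\|_\infty$, and write $P(\log|v|)=P(z_0)-\int_{\log|v|}^{z_0}P'(z)\,dz$. The constant term drops out because $v$ has zero mean. Exchanging the integrals gives

$$
(1-\delta)\kappa\log R\le\Gamma\int_{-\infty}^{z_0}|W(z)|\,dz,\qquad W(z)=\int_{|v(t)|\le e^z}v\,dt. \tag{D1}
$$

The positive and negative parts of $v$ each integrate to $M$, so $|W(z)|\le\min(M,Te^z)$. The integral of this bound over $z\le z_0$ is $M\log(eT\|v\|_\infty/M)$. This proves Eq. (14).

For the sawtooth, $W=-1$ when $1/\tau_s\le e^z<1/\tau_f$, and $W=0$ otherwise. The right side of Eq. (D1) is then $\Gamma\log r$, where $r=\tau_s/\tau_f$.

To attain this bound, let $g$ be the sum of $N$ threshold functions of Ref. [3], with thresholds $\theta,r\theta,\dots,r^{N-1}\theta$. Then $\Gamma=N$. The ratio $\Delta w/(\epsilon A)$ counts the thresholds in $(|A|/\tau_s,\,|A|/\tau_f]$. This count is exactly one for $\theta\tau_f\le|A|<r^N\theta\tau_f$. On that half-open range, $\kappa=1$, $\delta=0$ and $R=r^N$. ∎

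## Appendix E: Heat and noise

**Heat.** The current is $Cu$ and the resistance is $\tau/C$, so $Q=C\tau\oint u^2dt$. Step $j$ contributes $(Ab_j/\tau)e^{-(t-jD)/\tau}$ to $u$ for $t>jD$. Integrating the products of these terms gives

$$
Q=\frac{CA^2}{2}\sum_{n\in\mathbb Z}q^{|n|}\sum_{j=0}^2b_jb_{j+n}.
$$

The inner sum equals $\frac32\cos(2\pi n/3)$. Summing the geometric series gives Eq. (16).

**Noise.** Let $\psi(y)=g(y+1)+g(y-1)-2g(y)$. This function is odd and vanishes at zero and at infinity. Its derivative is $\log|1-y^{-2}|$, which is positive for $0<y<1/\sqrt2$ and negative for larger $y$. Therefore

$$
\max|\psi|=\psi(1/\sqrt2)=2\log(1+\sqrt2).
$$

By Eq. (6), $g(u+\xi)+g(u-\xi)-2g(u)=|\xi|\,\psi(u/|\xi|)$. Averaging over a symmetric $\xi$ gives Eq. (17).

Johnson noise adds a Gaussian term of variance $k_B\Theta/C$ to $m$. Thus $\langle|\xi|\rangle=\tau^{-1}\sqrt{2k_B\Theta/(\pi C)}$. Multiply Eq. (17) by $T$, divide by $|A|\log2$, and use $CA^2\ge4Q/3$. The relative bias is then at most $0.88\,(T/\tau)\sqrt{k_B\Theta/Q}$. ∎

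## Appendix F: Approximate nonlinearities

**Activated transport.** For $y>0$,

$$
0\le\operatorname{arsinh}y-\log2y=\log\frac{1+\sqrt{1+y^{-2}}}{2}\le\frac1{2y}.
$$

Equation (18) is therefore within $u_0/2$ of $u\log(2|u|/u_0)$ for all $u$. The latter function gives the same update as Eq. (5). Integrating over one period gives the stated bound.

**Rectifiers.** The sum in Eq. (19) telescopes:

$$
g_N(u)+2g_N(-u/2)=\operatorname{sgn}(u)\Big[(|u|-\theta)_+-(|u|-2^N\theta)_+\Big].
$$

The right side is within $\theta$ of $u$ when $|u|\le2^N\theta$. With $q=e^{-\lambda D}$, the leading terms of Eq. (B2) thus contribute $\beta\chi$, with an error at most $\theta D+\beta Bq$.

Since $g_N$ is $N$-Lipschitz, the remaining terms of Eq. (B2) contribute at most $3N\beta Bq/(1-q)$. For $q\le e^{-3}$, these bounds give Eq. (20). ∎
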